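# Two-Variable Logic over Words and Trees with Nested Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Bojańczyk proved in 2007 that two-variable logic with the successor relation is decidable over words with *nested data*, that is, words whose positions are partitioned by a chain of equivalence relations. We show that the problem is NExpTime-complete, even when the length of the chain is part of the input. The upper bound holds for a considerably stronger logic: it admits counting quantifiers and uninterpreted binary predicates, and the word may be replaced by a forest. We also prove that two-variable logic with the child and next-sibling relations is NExpTime-complete over unranked ordered trees with nested data. To our knowledge, neither of these two extensions was known to be decidable. For a single equivalence relation, the best published upper bounds were 2-NExpTime over words and 3-NExpTime over trees.

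## 1 Introduction

Logs and documents combine two kinds of structure. The first is navigational: an event has a next event, and a node has a parent. The second comes from identifiers, which are drawn from an unbounded range and compared only for equality. Identifiers often come in scopes, one inside another.

In a server log, for instance, an event belongs to a session, a session to a host, and a host to a data centre. This gives equivalence relations $E_1\subseteq E_2\subseteq E_3$ on the events. They are unrelated to the order of the log, since sessions interleave freely. A specification must speak about both structures, and a basic task is to decide whether it can be met.

**Previous work.** The standard formalism for this task is two-variable logic, $\mathrm{FO}^2$. With one equivalence relation and local navigation, its satisfiability problem is in 2-NExpTime over words [15] and in 3-NExpTime over unranked ordered trees [3].

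Björklund and Bojańczyk [1] considered words with a chain of equivalence relations. They proved decidability when the word is accessed through the successor relation, and undecidability when the linear order is available too. We know of no elementary bound for the decidable case, which moreover allows only unary uninterpreted predicates. Fiuk, Kieroński and Michielini [9] admitted uninterpreted binary predicates and proved NExpTime-completeness, but without the successor relation on positions. Section 7 gives a fuller comparison.

### 1.1 Our Contribution

We settle the complexity of the problem of Björklund and Bojańczyk. We also extend its decidability to uninterpreted binary predicates, to counting, and to trees.

**The logic.** The logic $\mathcal C^2$ extends $\mathrm{FO}^2$, with equality, by the quantifiers $\exists^{\ge i}$, where $i$ is written in binary. Signatures consist of unary and binary relation symbols. The binary symbols $S,E_1,\dots,E_K$ are *distinguished*, and all other symbols are *free*. The number $K$ is part of the input.

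**Definition 1.** A *nested forest* is a finite non-empty structure in which

- $E_1\subseteq\dots\subseteq E_K$ are equivalence relations, and
- $S$ is the graph of a partial function without cycles.

If $S(a,b)$ holds, then $b$ is the *parent* of $a$. An element without a parent is a *root*. No connection between $S$ and the relations $E_k$ is assumed.

**Main result.** The forest and the whole chain of equivalence relations come at no cost in complexity.

**Theorem 2.** *Satisfiability of $\mathcal C^2$ over nested forests is NExpTime-complete. Every satisfiable sentence has a model of at most doubly exponential size.*

The size bound is optimal already for plain $\mathcal C^2$ [12].

**Words.** A *word with nested data* is a nested forest in which $S$ is the successor relation of a linear order.

**Corollary 3.** *Satisfiability of $\mathrm{FO}^2$ and of $\mathcal C^2$ over words with nested data is NExpTime-complete, with or without free binary predicates.*

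**Ordered trees.** An *ordered tree with nested data* is a finite unranked ordered tree with unary predicates and equivalence relations $E_1\subseteq\dots\subseteq E_K$. It is accessed through the child relation $\downarrow$ and the next-sibling relation $\rightsquigarrow$. For $K=1$ these are the data trees of [3]. They are not directly covered by Theorem 2, because the axiom that consecutive siblings share a parent uses three variables.

**Theorem 4.** *Satisfiability of $\mathrm{FO}^2$ over ordered trees with nested data is NExpTime-complete.*

**Technique.** We describe an equivalence class by a vector that counts its elements and their edges. The vector of a class is the sum of the vectors of its subclasses. To rebuild a model from such vectors, we must keep certain edges between *different* subclasses and, at the same time, keep $S$ acyclic. Two devices achieve this. The first is a halving argument, which rewires a model until the subclasses of each class can be properly coloured with exponentially many colours. The second is a short summary of the path to the root, called a *trail*, which lets us check acyclicity one level at a time.

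### 1.2 Overview of Technical Sections

*Section 2.* Fixes notation and a normal form.

*Section 3.* Gives an example, proves the lower bounds, and derives Corollary 3.

*Section 4.* Shows that every model can be rewired into a tidy one.

*Section 5.* Gives a satisfiability criterion and a decision procedure (Theorem 2).

*Section 6.* Treats ordered trees (Theorem 4).

*Sections 7 and 8.* Discuss related work and extensions.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. A quantity is *exponential* if it is at most $2^{p(|\varphi|)}$, where $\varphi$ is the input sentence and $p$ is a fixed polynomial. Unused symbols $E_k$ can be dropped from the chain, so we assume $1\le K\le|\varphi|$. In Sections 2–5, a model is always a nested forest.

**Levels.** Let $L=K+1$. Let $E_0$ be the identity and $E_L$ the universal relation. A *$j$-class* is a class of $E_j$. For $j\ge1$, the *pieces* of a $j$-class are the $(j-1)$-classes inside it. The *level* $\ell(a,b)$ of two distinct elements is the least $j$ with $aE_jb$. Thus a pair has level $j$ exactly when it lies in two different pieces of one $j$-class. For distinct $a,b,c$,

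$$\ell(a,b)<\ell(a,c)\quad\text{implies}\quad \ell(b,c)=\ell(a,c).\tag{1}$$

**Normal form.** Write $\#F(x)\ge i$ for $\exists^{\ge i}y\,(x\ne y\wedge F(x,y))$. A sentence is in *normal form* if it has the shape

$$\forall x\forall y\,(x\ne y\to\eta(x,y))\ \wedge\ \forall x\,\theta(x)$$

and, for some binary symbols $F_1=S,F_2,\dots,F_m$, the following hold.

- The formula $\eta$ is quantifier-free and implies $\neg(S(x,y)\wedge S(y,x))$.
- The formula $\theta$ is a Boolean combination of atoms in $x$ and formulas $\#F_e(x)\ge i$.
- Among the conjuncts of $\theta$ are $\neg S(x,x)$ and bounds $\#F_e(x)\le M_e$ for all $e\in[m]$, with $M_1=1$.

We put $M=M_1+\dots+M_m$. This number is exponential.

**Lemma 5.** *Every $\mathcal C^2$-sentence can be translated in polynomial time into a normal-form sentence that is satisfiable over the same domains.*

*Proof.* This is the usual renaming argument. Express all quantifiers by $\exists^{\ge i}$ with $i\ge1$. Take a subformula $\exists^{\ge i}y\,\psi(x,y)$ with $\psi$ quantifier-free; the case with $x$ and $y$ exchanged is symmetric. Replace it by $P(x)$, where $P$ is fresh. For a fresh $F$, add to $\eta$ the conjuncts $F(x,y)\to\psi$ and $\neg P(x)\wedge\psi\to F(x,y)$. Add to $\theta$ the conjuncts $\#F(x)\le i$ and

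$$P(x)\leftrightarrow\big(\#F(x)\ge i\ \vee\ (\#F(x)\ge i-1\wedge\psi(x,x))\big).$$

These force $P$ to define the subformula. They are satisfied by letting $F$ select $i$ witnesses other than $x$, or all of them if there are fewer. When no quantifier is left, add the remaining formula to $\theta$, with $y$ replaced by $x$. Finally, add the required conjuncts about $S$. ∎

In Sections 4 and 5, $\varphi$ is a fixed sentence in normal form.

**Types and links.** A *1-type* is a maximal consistent set of literals in $x$ that contains all atoms $E_k(x,x)$. Let $\Pi$ be the number of 1-types. A *2-type* is a maximal consistent set of literals in two distinct variables $x,y$. Exchanging the variables of a 2-type $\mu$ gives $\mu^{-1}$.

A 2-type is *admissible of level $j$* if it satisfies $\eta(x,y)\wedge\eta(y,x)$ and says that $x$ and $y$ are $E_k$-equivalent exactly for $k\ge j$. It is *outgoing* if it contains some $F_e(x,y)$. It is *silent* if neither it nor its inverse is outgoing. Two 1-types are *$j$-noisy* if no silent admissible 2-type of level $j$ has them as its 1-types.

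In a model, there is an *arc* from $a$ to $b$ if the 2-type of $(a,b)$ is outgoing. A pair with an arc in at least one direction is a *link*. A link is *mutual* if it has both arcs, and *one-way* otherwise. Every element has at most $M$ outgoing arcs. A pair of level $j$ with $j$-noisy 1-types is necessarily a link.

The truth of $\theta(a)$ depends only on the 1-type of $a$ and on the multiset of 2-types of its outgoing arcs. This gives the following principle.

**Observation 6.** *In a model of $\varphi$, replace the 2-types of some pairs by admissible 2-types with the same levels and the same 1-types. If every element keeps its multiset of outgoing 2-types and $S$ stays acyclic, then the result is a model of $\varphi$.*

## 3 Application in Trace Specifications

**Example (server logs).** Let $S$ lead from each event to the next one. Let $E_1$ mean "same session" and $E_2$ mean "same host". Consider the sentences

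$$\forall x\,\big(\mathrm{Request}(x)\to\exists^{=1}y\,(\mathrm{answers}(y,x)\wedge xE_1y)\big),$$
$$\forall x\forall y\,\big(S(x,y)\wedge xE_2y\wedge\neg\,xE_1y\to\mathrm{Yield}(x)\big),$$
$$\forall x\,\exists^{\le64}y\,\big(xE_2y\wedge\mathrm{Open}(y)\big).$$

They say that each request has exactly one answer in its session, that a host passes directly to another session only after yielding, and that no host has more than 64 opening events. The first sentence needs a free binary predicate, the second needs the successor relation, and the third counts within a class. The run of a finite automaton can be described by further unary predicates, so regular constraints on the log are available as well.

**Words and trees as forests.** A nested forest is a word exactly when $S$ is injective and there is one root. Both conditions are expressible in $\mathcal C^2$, so the upper bound of Corollary 3 follows from Theorem 2. Requiring only a single root gives unordered trees. Splitting $S$ into several injective relations gives ranked trees.

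**Lower bound.** Satisfiability is NExpTime-hard for $\mathrm{FO}^2$-sentences with only unary predicates [10, 8], and these sentences have the finite model property. Any finite model can be arranged as a word or as a tree. This proves all our lower bounds.

## 4 Tidy Models

Define the exponential numbers

$$h=13M^3\Pi^2,\qquad r=(\text{number of 2-types})\cdot(M^2+1)^2,\qquad q=4r+1 .$$

A *label* consists of a 1-type, a *tint* in $[M^2+1]$, *names* $\nu_1,\dots,\nu_L\in\{0,\dots,h\}$, and *colours* $\gamma_1,\dots,\gamma_L\in[h+q]$. A label, or an element carrying it, is a *$j$-hub* if $\nu_j\ne0$. There are exponentially many labels.

**Lemma 7.** *If $\varphi$ has a model, then it has a model with a labelling that extends the 1-types and satisfies the following for every $j\in[L]$ and every $j$-class $C$.*

- **(T1)** *The $j$-hubs of $C$ have pairwise different names $\nu_j$.*
- **(T2)** *The colour $\gamma_j$ is constant on each piece of $C$. If its value is $s\le h$, then the piece contains an element with $\nu_j=s$.*
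- **(T3)** *The two elements of a link of level $j$ have different colours $\gamma_j$.*
- **(T4)** *An element $a$ has at most one link of level $j$ to elements with a given label $\lambda'$, unless $a$ is a $j$-hub and $\lambda'$ is not.*
- **(T5)** *Let $\lambda,\lambda'$ be labels occurring in $C$, possibly equal, whose 1-types are $j$-noisy. Then $\gamma_j(\lambda)=\gamma_j(\lambda')\le h$, or one of the labels is a $j$-hub and its element in $C$ has a link of level $j$ to every element of $C$ with the other label.*

We call such a labelled model *tidy*. The rest of this section proves Lemma 7.

### 4.1 Choosing Hubs

The first step adapts the kings and court of Grädel, Kolaitis and Vardi [11] and the treatment of noisy pairs by Pratt-Hartmann [18].

**Lemma 8.** *If $\varphi$ has a model, then it has one in which every $j$-class $C$, for $j\in[L]$, has a subset $H(C)$ of size at most $h$ with the following properties.*

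- **(H1)** *Every link of level $j$ inside $C\setminus H(C)$ is mutual.*
- **(H2)** *If $a,b\in C\setminus H(C)$, possibly equal, have $j$-noisy 1-types, then they lie in one piece, and this piece meets $H(C)$.*

*Proof.* Fix a model, and let $\delta(a)$ be the distance from $a$ to its root. Fix a $j$-class $C$.

*Covering noisy pairs.* For $j$-noisy 1-types $\pi,\pi'$, choose a maximal family of pairwise disjoint pairs $(a_1,b_1),\dots,(a_s,b_s)$ in $C$ of level $j$ with 1-types $\pi,\pi'$. Suppose that a piece $D$ contains $\alpha_D$ of the $a_i$ and $\beta_D$ of the $b_i$. Then $\alpha_D+\beta_D\le s$, and hence

$$\sum_D\alpha_D\beta_D\ \le\ \tfrac14\sum_D(\alpha_D+\beta_D)^2\ \le\ s^2/2 .$$

So at least $s^2/2$ of the pairs $(a_i,b_k)$ have level $j$, and all of these are links. The $2s$ elements have at most $2sM$ outgoing arcs, which gives $s\le4M$.

Let $X$ collect the elements of these families, over all $\pi,\pi'$. Then $|X|\le8M\Pi^2$. By maximality, $X$ meets every pair of level $j$ in $C$ with $j$-noisy 1-types.

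*Choosing receivers.* For every 1-type $\pi$, select $M$ elements of type $\pi$ in $C$ with least $\delta$. For every piece $D$ containing one of these, also select $M$ elements of type $\pi$ in $C\setminus D$ with least $\delta$. Whenever fewer than $M$ exist, select all. Let $Y$ be the set of selected elements. Then $|Y|\le\Pi(M+M^2)$, and:

> $(\ast)$ If $b\in C\setminus Y$ and $D$ is a piece with $b\notin D$, then $Y\setminus D$ contains $M$ elements $y$ with the 1-type of $b$ and with $\delta(y)\le\delta(b)$.

Let $H(C)$ consist of $X$, of $Y$, of all targets of level-$j$ arcs leaving $Y$, and of one element of each 1-type realised in $C\setminus X$, chosen from $C\setminus X$. Its size is at most $h$.

For (H2), let $a^*$ be the element chosen from $C\setminus X$ for the 1-type of $a$. Neither $(a,b)$ nor $(a^*,b)$ meets $X$, so neither has level $j$. Thus $a,b,a^*$ lie in one piece.

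*Redirecting arcs.* Suppose that a one-way link of level $j$ leads from $a$ to $b$, where $a,b\in C\setminus H(C)$. Apply $(\ast)$ to $b$ and the piece of $a$. At most $M-1$ arcs lead from $a$ into $Y$, so one of the $M$ elements, say $y$, receives no arc from $a$. There is no arc from $y$ to $a$ either, because $a\notin H(C)$. Hence $(a,y)$ is silent.

Exchange the 2-types of $(a,b)$ and $(a,y)$. If an $S$-arc was moved, then $\delta(y)\le\delta(b)<\delta(a)$. So the original function $\delta$ still decreases along $S$, and Observation 6 applies. Level-$j$ arcs leaving $Y$ are unchanged, and repeating the step establishes (H1).

Different classes concern disjoint sets of pairs, so we can treat them one after another, using the same $\delta$. ∎

### 4.2 Colouring Pieces

The mutual links form a graph of degree at most $M$. Choose tints so that elements at distance one or two in this graph get different tints. Then:

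> **(H3)** Mutually linked elements have different tints, and no element has mutual links to two elements of the same tint.

Call a link of level $j$ inside $C\setminus H(C)$ *movable in $C$*. A colouring of the pieces of $C$ is *proper* if every movable link joins pieces of different colours. Pieces can be large, so the number of colours needed is not bounded in advance. We reduce it by rewiring, using a simple fact about forests.

**Lemma 9.** *Let $a_1,a_2,a_3$ be distinct non-root vertices of a forest. Then the parents of two of them, or of all three, can be permuted cyclically so that the result is a forest.*

*Proof.* Let $b_i$ be the parent of $a_i$. Suppose first that neither of $a_1,a_2$ is an ancestor of the other. The paths from $b_1$ and $b_2$ to their roots then avoid $a_1$ and $a_2$, so the two parents can be exchanged.

Otherwise, after renumbering, $a_2$ is an ancestor of $a_1$ and $a_3$ is an ancestor of $a_2$. Give $a_1,a_2,a_3$ the parents $b_2,b_3,b_1$. Then $a_2$ reaches a root through $b_3$, the vertex $a_3$ reaches $a_2$ through $b_1$, and $a_1$ reaches $a_3$ through $b_2$. ∎

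**Lemma 10.** *The model can be rewired, preserving (H1)–(H3), so that the pieces of every class have a proper colouring with $q$ colours.*

*Proof.* Fix a $j$-class $C$. Orient every movable link: along its $S$-arc if it has one, and towards the larger tint otherwise. The *kind* of the link consists of its 2-type and its two tints. There are at most $r$ kinds.

*Switches.* Take two or three movable links $(a_i,b_i)$ of one kind, with 2-type $\mu$. By (H3), all their elements are distinct. Let $\sigma$ permute the indices cyclically, and suppose that every pair $(a_i,b_{\sigma(i)})$ has level $j$. Such a pair is silent: otherwise it would be mutual by (H1), contradicting (H3).

A *switch* exchanges the 2-types of $(a_i,b_i)$ and $(a_i,b_{\sigma(i)})$ for every $i$. Every $a_i$ and every $b_i$ keeps one link of this kind. So if $S$ stays acyclic, the result is a model satisfying (H1)–(H3).

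*Halving.* Among all models reachable by such switches in $C$, take one with a proper colouring that uses the least number $p$ of colours. Suppose that $p\ge4r+2$. Divide the colours into $\lceil p/2\rceil$ groups of at most two. A movable link is *bad* if both its colours belong to one group.

Suppose that three bad links of one kind belong to three different groups. Switch two or three of them. If they are $S$-links, choose the switch by Lemma 9; otherwise any choice will do. The new links join different groups, so they have level $j$. The colouring stays proper, and the number of bad links decreases.

When this is no longer possible, at most $2r$ groups contain a bad link. Merge every other group into a single colour. The result is proper and has at most $\lceil p/2\rceil+2r<p$ colours, a contradiction. Hence $p\le q$.

Switches in $C$ change only pairs of level $j$ inside $C$, so the classes can be treated in turn. ∎

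**Proof of Lemma 7.** In every $j$-class $C$, give the elements of $H(C)$ distinct names $\nu_j\in[h]$, and give all other elements the name $0$. If a piece meets $H(C)$, let its colour $\gamma_j$ be the least non-zero name in it. Otherwise let its colour be $h$ plus its colour from Lemma 10.

Conditions (T1) and (T2) are immediate. A piece that meets $H(C)$ shares its colour with no other piece of $C$. All links between the remaining pieces are movable, so (T3) follows. Condition (T4) follows from (T1) if $\lambda'$ is a $j$-hub, and from (H1) and (H3) if neither $a$ nor $\lambda'$ is.

Consider (T5). If neither label is a $j$-hub, then (H2) gives the first alternative. Suppose that $\lambda$ is a $j$-hub, so that $\gamma_j(\lambda)\le h$. If $\gamma_j(\lambda')$ is different, then all elements of $C$ with label $\lambda'$ lie outside the piece of the hub. They are linked to it, since the 1-types are noisy. ∎

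## 5 Upper Bound

### 5.1 Counting Vectors

**Link types.** A *link type* is a triple $t=(\lambda,\mu,\lambda')$, where

- $\mu$ is a non-silent admissible 2-type, of some level $j$, and
- $\lambda,\lambda'$ are labels that extend the two 1-types of $\mu$ and satisfy $\gamma_j(\lambda)\ne\gamma_j(\lambda')$.

We say that $t$ has level $j$ and leads from $\lambda$ to $\lambda'$. Its inverse $t^{-1}=(\lambda',\mu^{-1},\lambda)$ differs from $t$. The type $t$ is *upward* if $S(x,y)\in\mu$, *downward* if $S(y,x)\in\mu$, and *lateral* otherwise.

**Trails.** A *trail* is a possibly empty sequence of upward link types of strictly increasing levels. For a trail $w$, let $w^{>j}$ and $w^{\ge j}$ be the suffixes formed by the entries of the indicated levels. Trails have length at most $L$, so there are exponentially many.

In a tidy model we assign a trail $w(a)$ to each element. Roots get the empty trail. If $b$ is the parent of $a$ and the link has type $t$ and level $i$, then

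$$w(a)=t\cdot w(b)^{>i}.\tag{2}$$

Thus $w(a)$ lists those links on the path to the root whose level exceeds that of all earlier links. Equation (2) implies

$$w(a)^{\ge j}=w(b)^{\ge j}\qquad\text{whenever } i<j.\tag{3}$$

**Vectors.** An *item* is a pair $(\lambda,w)$ of a label and a trail. An *end* is a pair $(w,t)$ of a trail and a link type, and it inherits the attributes of $t$. Let $d$ be the total number of items and ends; it is exponential. We view vectors in $\mathbb N^d$ as multisets of items and ends.

The *key* of an upward end $(w,t)$ is $w$. The *key* of a downward end $(w,t)$ of level $j$ is $t^{-1}\cdot w^{>j}$. Equation (2) says that the two ends of an $S$-link have the same key.

For a vector $v$ and a level $j$, the set of *grounded* keys is the least set with the following closure property. If $v$ contains a downward end $(w,t)$ of level $j$, and either $w$ has no entry of level $j$ or $w^{\ge j}$ is grounded, then the key of $(w,t)$ is grounded.

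**Vectors of classes.** For $j\in[L]$, let $R_j$ be the set of vectors $v$ that satisfy (C1)–(C4) and, if $j<L$, also (C5). All counts are with multiplicity.

- **(C1)** For each lateral $t$ of level $j$, the vector $v$ has equally many ends of types $t$ and $t^{-1}$. For each key, it has equally many upward and downward ends of level $j$ with that key.
- **(C2)** For each $s\in[h]$, at most one item of $v$ has $\nu_j=s$.
- **(C3)** Let $\lambda,\lambda'$ be labels of items of $v$ with $j$-noisy 1-types. Then $\gamma_j(\lambda)=\gamma_j(\lambda')\le h$, or the following holds, possibly after exchanging the labels: $\lambda$ is a $j$-hub, and the number of level-$j$ ends from $\lambda'$ to $\lambda$ equals the number of items with label $\lambda'$.
- **(C4)** The key of every downward end of level $j$ in $v$ is grounded.
- **(C5)** All items of $v$ have the same colour $\gamma_{j+1}$. If it is $s\le h$, then one of them has $\nu_{j+1}=s$.

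**Vectors of elements.** Let $V_0$ be the set of vectors that satisfy (C5) for $j=0$ and consist of a single item $(\lambda,w)$ together with ends $(w,t)$ leading from $\lambda$, subject to the following conditions.

- **(E1)** The formula $\theta$ holds for the 1-type of $\lambda$ and the multiset of 2-types of the outgoing ends.
- **(E2)** For each $j$ and $\lambda'$, at most one end of level $j$ leads to $\lambda'$, unless $\lambda$ is a $j$-hub and $\lambda'$ is not.
- **(E3)** If $w$ is empty, there is no upward end. Otherwise there is exactly one, and its type is the first entry of $w$.

Write $V^+$ for the set of all sums of one or more vectors of $V$, and define

$$V_j=V_{j-1}^+\cap R_j\qquad(j\in[L]).$$

### 5.2 Satisfiability Criterion

**Lemma 11.** *The sentence $\varphi$ has a model if and only if $V_L\ne\emptyset$. Every $v\in V_L$ yields a model with as many elements as $v$ has items.*

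**Completeness.** Take a tidy model. For an element $a$, let $v_a$ consist of the item formed by its label and $w(a)$, together with an end $(w(a),t)$ for each link at $a$. Here $t$ is the type of the link read from $a$, which is a link type by (T3). By (T2), (T4) and (2), we have $v_a\in V_0$.

For a $j$-class $C$, let $v_C=\sum_{a\in C}v_a$. It suffices to show that $v_C\in R_j$. A link of level $j$ has both of its ends in $C$ or neither, which together with (2) gives (C1). Conditions (C2), (C3) and (C5) follow from (T1), (T5) and (T2).

For (C4), consider an $S$-link of level $j$ in $C$, from $a$ to its parent $b$. We show that its key $w(a)$ is grounded, by induction on the distance from $a$ to its root. If $w(b)$ has no entry of level $j$, this is immediate. Otherwise, follow the path from $b$ to the first element $a'$ whose own $S$-link has level at least $j$. Then $a'\in C$, and (3) gives $w(b)^{\ge j}=w(a')$. So the link from $a'$ has level exactly $j$, and $w(a')$ is grounded by induction. Hence $w(a)$ is grounded.

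**Assembling forests.** For soundness we need a form of Esparza's connectivity criterion [7]. Consider finitely many *zones*, each containing finitely many *slots*. Every slot has a key. Every zone is either *closed*, or *open* with a key.

A *route* for a key $k$ is a non-empty sequence of slots such that the first slot has key $k$, the last slot lies in a closed zone, and every other slot lies in an open zone whose key is that of the next slot.

**Lemma 12.** *Suppose that every key has equally many open zones and slots, and that the key of every slot has a route. Then there is a key-preserving bijection from open zones to slots such that sending each open zone to the zone of its slot creates no cycle.*

*Proof.* We use induction on the number of open zones. If there is an open zone, then some closed zone contains a slot $s$, say with key $k$. We choose an open zone $z$ with key $k$, assign it to $s$, delete $s$, and declare $z$ closed. This assignment cannot lie on a cycle, and the counts stay balanced. It remains to choose $z$ so that routes survive.

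If $s$ is the only slot with key $k$, there is only one choice of $z$, and $k$ no longer needs a route. Otherwise take another slot $s'$ with key $k$, followed, if its zone is open, by a route for the key of that zone. Cut this sequence after the first slot whose zone is closed or has key $k$. In the second case let $z$ be that zone; in the first case choose $z$ arbitrarily. Only the first slot of the truncated sequence has key $k$. So the sequence avoids $s$ and is a route for $k$ after the assignment.

For any other key, cut its old route in the same way. The truncated sequence contains no slot with key $k$. If it ends in a closed zone or in $z$, it is a route. Otherwise it ends in an open zone with key $k$ other than $z$, and we append the new route for $k$. ∎

**Soundness.** Let $v\in V_L$. Unfolding the sums gives a finite set $A$ with nested equivalence relations $E_1,\dots,E_K$. Each $a\in A$ carries a vector of $V_0$, and hence a label, a trail $w(a)$ and some ends. The vectors in each $j$-class sum to a vector of $R_j$.

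*Matching ends.* For $j=1,\dots,L$ in turn, we match the ends of level $j$ inside each $j$-class $C$. Lateral ends of type $t$ are matched arbitrarily with those of type $t^{-1}$, which (C1) permits. Upward ends are matched with downward ends of the same key, so (2) holds for every $S$-link formed. We maintain that these links form a forest.

The zones are the trees formed inside $C$ by the $S$-links of levels below $j$. The slots are the downward ends of level $j$. Let $z$ be the top element of a zone. Its upward end, if it has one, has level at least $j$. If this level is exactly $j$, the zone is open with key $w(z)$. Otherwise the zone is closed.

By (3) and (E3), every element $b$ of the zone satisfies $w(b)^{\ge j}=w(z)$. Therefore grounded keys have routes. By (C1) and (C4), Lemma 12 provides a matching that creates no cycle.

*Defining links.* Suppose that two matched ends of level $j$ belong to $a$ and $b$. Their types are $t$ and $t^{-1}$ for some $t$, so $a$ and $b$ have different colours $\gamma_j$. By (C5) they lie in different pieces, and thus $\ell(a,b)=j$.

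No second pair of ends joins $a$ and $b$. It would also have level $j$, whereas (E2) applies to at least one of the two elements. We may therefore give $(a,b)$ the 2-type of $t$.

*Remaining pairs.* Let $(a,b)$ be a pair of level $j$ that has not received a 2-type. Suppose that its 1-types are $j$-noisy, and apply (C3).

In the first alternative, the pieces of $a$ and $b$ have the same colour $s\le h$. By (C5), both contain an element with $\nu_j=s$, contradicting (C2).

In the second alternative, assume by symmetry that $a$ is the $j$-hub. By (E2), every element with the label of $b$ has at most one level-$j$ end leading to the label of $a$. By the equation in (C3), every such element of the class has exactly one. In particular $b$ has one, and by (C2) it was matched with an end of $a$. This is again a contradiction.

So the 1-types are not noisy, and we give $(a,b)$ a silent admissible 2-type of level $j$.

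All 2-types are admissible and have the correct levels. The outgoing arcs of an element correspond exactly to its outgoing ends, so $\theta$ holds by (E1). The relation $S$ is acyclic by construction. This proves Lemma 11. ∎

### 5.3 Decision Procedure

It remains to test whether $V_L$ is empty. The argument follows the approach to Presburger arithmetic with stars of [16, 14]. It uses two published bounds.

- **Pottier [17].** Let $G$ be an integer matrix of rank $\rho$ such that the absolute values in each row sum to at most $g$. Every solution of $Gx=0$ over $\mathbb N$ is a sum of solutions over $\mathbb N$, each with entries summing to at most $(1+g)^\rho$.
- **Eisenbrand and Shmonin [6].** Let $X\subseteq\mathbb Z^d$ be finite, with entries of absolute value at most $B$. Every non-negative integer combination of $X$ is such a combination of at most $2d\log_2(4dB)$ vectors of $X$.

Let $\mathrm{Lin}(b,P)$ be the set of sums of the *base* $b$ and any number of *periods* from $P$. A subset of $\mathbb N^d$ is *$B$-linear* if it is a union of such sets whose bases and periods have entries in $\{0,\dots,B\}$.

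The *truncation* of a vector replaces all entries above 2 by 2. A set $R$ is *tame* if for every $v\in R$ there is a matrix $G$ with entries in $\{-1,0,1\}$ such that $Gv=0$, and $R$ contains all $v'\in\mathbb N^d$ with $Gv'=0$ and the same truncation as $v$.

Every $R_j$ is tame. Conditions (C2), (C4) and (C5) depend only on the truncation. Condition (C1) is a system of equations. For (C3), the truncation determines which labels occur, and we include those equations that $v$ satisfies.

The set $V_0$ is $(M+1)$-linear. Indeed, a vector of $V_0$ has at most $M$ outgoing ends. The number of copies of any other end is either at most one or is not restricted by (E1)–(E3). Unit vectors serve as periods for the unrestricted ends.

**Lemma 13.** *Let $B,d\ge2$. If $V$ is $B$-linear and $R$ is tame, then $V^+\cap R$ is $B^{7d^2}$-linear.*

*Proof.* Let $N=(B+1)^d$, which bounds the number of possible bases and periods. Write $v\in V^+\cap R$ as a sum of vectors of $V$, and write each summand as a base plus periods.

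Mark one summand, and for each period that occurs, mark a summand in which it occurs. Let $b_0$ be the sum of the bases of the at most $N+1$ marked summands. Let $Q$ consist of all occurring periods and bases. Then $v\in\mathrm{Lin}(b_0,Q)\subseteq V^+$, since a period can be absorbed by a marked summand and a base can form a new summand.

Write $v=b_0+\sum_{p\in Q}n_pp$, and set

$$b_1=b_0+\sum_{p\in Q}\min(n_p,2)\,p,\qquad P=\{p\in Q:n_p>2\}.$$

The entries of $b_1$ are at most $4NB$. All vectors of $\mathrm{Lin}(b_1,P)$ have the same truncation as $v$.

Take the matrix $G$ for $v$, and consider the system $G(x_0b_1+\sum_{p\in P}x_pp)=0$. It has rank at most $d$, and the absolute values in each row sum to at most $5dNB$. The vector $v$ corresponds to a solution with $x_0=1$. By Pottier's bound, this solution is the sum of one small solution with $x_0=1$ and some small solutions with $x_0=0$.

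The corresponding vectors are the base and the periods of a linear set that contains $v$ and is contained in $V^+\cap R$. Their entries are at most $4NB(1+5dNB)^d\le B^{7d^2}$. ∎

**Proof of Theorem 2.** By Lemma 13, the set $V_L$ is $B$-linear for

$$\log_2B=(7d^2)^L\log_2(M+1).$$

This number is exponential, because $d$ is exponential and $L\le|\varphi|+1$. If $V_L$ is non-empty, it contains a vector with entries at most $B$. By Lemma 11, $\varphi$ then has a model with at most $dB$ elements.

The algorithm guesses a vector $v$ with entries at most $B$ and calls $\mathrm{Check}(v,L)$. Let $s=\lceil2d\log_2(4dB)\rceil$.

> **Check$(v,j)$.**
> 1. If $j=0$, accept exactly when $v\in V_0$.
> 2. Reject unless $v\in R_j$.
> 3. Guess between 1 and $s$ vectors $u_i\le v$ and numbers $n_i\in[B]$. Reject unless $v=\sum_in_iu_i$.
> 4. Accept if every call $\mathrm{Check}(u_i,j-1)$ accepts.

An accepting run shows that $v\in V_j$. Conversely, every $v\in V_j$ with entries at most $B$ has an accepting run, by the bound of Eisenbrand and Shmonin. There are at most $(s+1)^L$ calls, which is exponential. Each call takes exponential time. ∎

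## 6 Ordered Trees

We reduce Theorem 4 to Theorem 2. First we separate navigation from the rest of the sentence. Then we encode a tree as a nested forest from which the level of every edge can be recovered.

### 6.1 Separating Navigation

A *split instance* consists of an $\mathrm{FO}^2$-sentence $\chi$ and quantifier-free formulas $\alpha(x,y)$ and $\beta(x,y)$, none of which mentions $\downarrow$ or $\rightsquigarrow$. A *solution* is an ordered tree with nested data such that

- $\chi$ holds,
- $\alpha(p,c)$ holds whenever $p\downarrow c$, and $\beta(c,c')$ holds whenever $c\rightsquigarrow c'$, and
- the unary symbols Root, Leaf, First and Last mark the root, the leaves, the nodes without a left sibling, and the nodes without a right sibling.

**Lemma 14.** *Satisfiability of $\mathrm{FO}^2$ over ordered trees with nested data reduces in polynomial time to the existence of a solution to a split instance.*

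*Proof.* A single-node model can be detected in NP, and the additional case can be attached to the instance by a disjunction. So consider trees with at least two nodes. Using fresh unary symbols, bring the sentence into Scott normal form [11]:

$$\forall x\forall y\,(x\ne y\to\eta)\ \wedge\ \bigwedge_i\forall x\exists y\,(x\ne y\wedge\psi_i).$$

The *anchors* of a node are its parent and its immediate left and right siblings. Two nodes are *adjacent* if one is an anchor of the other. For a quantifier-free formula $\xi$, obtain $\xi^\circ$ by replacing all atoms of $\downarrow$ and $\rightsquigarrow$ by $\bot$.

*Adjacent pairs.* The formulas $\alpha$ and $\beta$ check $\eta$ on adjacent pairs, in both orders. Fresh predicates declare whether the $i$th witness of a node is one of its anchors, a child, or a non-adjacent node. Anchors are checked directly by $\alpha$ and $\beta$, and their existence by Root, First and Last.

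For a child witness, the node must not be a leaf, and its first child must carry a fresh mark. A node with this mark either carries a second mark or passes the first one to its right sibling. The formula $\alpha$ checks that a node with the second mark is a witness for its parent.

*Non-adjacent pairs.* Every node stores names $\nu_1,\dots,\nu_L$ in binary. For each anchor $b$, at level $j$ from it, the node also stores the pair $(j,\nu_j(b))$. The formulas $\alpha$ and $\beta$ check these pairs, and $\chi$ says that non-zero names $\nu_j$ are unique within each $j$-class.

Two nodes at level $j$ are *near* if one of them stores $(j,s)$, where $s\ne0$ is the name $\nu_j$ of the other. A node is *$j$-registered* if $\nu_j\ne0$ and it does not store $(j,0)$. Both properties have short quantifier-free definitions. Near nodes are adjacent. Conversely, two adjacent nodes at level $j$ are near if one of them is $j$-registered.

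The sentence $\chi$ makes two further requirements.

- Any two distinct nodes satisfy $\eta^\circ$ or are near.
- A node whose $i$th witness is declared non-adjacent has a witness for $\psi_i^\circ$ that is not near it and is $j$-registered, where $j$ is their level.

Every solution is then a model of the sentence.

*Choosing names.* Conversely, take a model and a $j$-class $C$. Regard each node as having arcs to its parent and its right sibling, so that $M=2$. A pair violating $\eta^\circ$ must be adjacent. Whether a pair violates $\eta^\circ$ depends only on its level and its 1-types. Hence the counting argument of Lemma 8 gives a set $X$ of at most $16\Pi^2$ nodes that meets all violating pairs of level $j$ in $C$.

Choose $Y$ as in Lemma 8, with $M=2$. For every anchor $a\in C$ of a node of $Y$ and every 1-type, put into a set $Y'$ one node of that type that is at level $j$ from $a$ and not adjacent to $a$, if there is one.

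Suppose that $a\in C$ has a non-adjacent witness $b$ at level $j$. We claim that it has one in $Y\cup Y'$. This is clear if $b\in Y$ or if $a$ is an anchor of a node of $Y$. Otherwise $(\ast)$ gives two nodes of $Y$ with the 1-type of $b$ outside the piece of $a$. One of them is not the parent of $a$, and it is then not adjacent to $a$.

Give distinct names $\nu_j$ to the nodes of $X\cup Y\cup Y'$ and to their anchors at level $j$. Exponentially many names suffice, and all nodes of $X\cup Y\cup Y'$ become $j$-registered. The result is a solution. ∎

### 6.2 Blocks

From now on, the *label* of a node is the set of unary symbols that hold at it.

Consecutive children $c,c'$ of $p$ are *tied* if $\ell(c,c')<\ell(p,c)$. By (1), this implies $\ell(p,c')=\ell(p,c)$. A *block* is a maximal interval of siblings in which consecutive nodes are tied. All nodes of a block have the same level $j$ from their parent and lie in one piece of its $j$-class. We call $j$ the level of the block.

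If consecutive blocks have levels $j$ and $j'$, then the sibling edge between them has level $\max(j,j')$. For $j\ne j'$ this follows from (1). For $j=j'$ it says that the blocks lie in different pieces, and we then call them *rivals*.

**Lemma 15.** *If a split instance has a solution, then it has one in which, for every $j$, the $(j-1)$-classes can be coloured with exponentially many colours so that rival blocks of level $j$ get different colours.*

*Proof.* Fix a $j$-class $C$ and consider the blocks of level $j$ in it. The *contacts* of a block are its parent and its at most two rivals. They lie in pieces of $C$ other than that of the block. A colouring of the pieces is *proper* if every block differs in colour from its contacts.

The *kind* of a block consists of the labels of its parent, its first node and its last node. Let $r'$ be the number of kinds; it is exponential.

*Moves.* A *move* cyclically permutes the positions of two or three blocks of one kind, each taking along what hangs below it. We require that the result is a tree and that every moved block lies in a different piece from all contacts of its new position.

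A move yields a solution with the same blocks. Indeed, $\chi$ does not see edges, and the kinds ensure that First and Last remain correct. Every new edge has the same labels and the same level as an old edge of the same relation. Contacts of blocks of other levels or in other classes are unaffected.

*Halving.* Among all solutions reachable by moves in $C$, take a proper colouring with the least number $p$ of colours. Suppose that $p\ge20r'+2$, and divide the colours into groups of at most two as before. A *clash* is a block together with a contact in the same group.

Suppose that eleven clashing blocks of one kind lie in pairwise different groups. Draw an arrow from one of them to another if the second lies in the group of a contact of the first. Each block has at most two outgoing arrows, because one of its contacts lies in its own group. The underlying graph is therefore 5-colourable, and three of the blocks have no arrows between them. In particular, no two of these three are rivals.

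Apply Lemma 9 to the three blocks, in the tree whose vertices are the root and all blocks. This gives a move after which every moved block lies in a different group from all its contacts. The colouring stays proper, and the number of clashes decreases.

Eventually, clashes occur in at most $10r'$ groups. Merging each of the other groups leaves at most $\lceil p/2\rceil+10r'<p$ colours, a contradiction. So $20r'+1$ colours suffice. ∎

### 6.3 Encoding

**Proof of Theorem 4.** Take a solution as in Lemma 15. Extend the label of each node by the colours $\gamma_1,\dots,\gamma_L$, where $\gamma_j$ is the colour of its $(j-1)$-class.

For every block, add a new element, its *header*, to the 1-class of the parent of the block. Define $S$ as follows.

- The first node of a block points to the header. Every other node of the block points to its left sibling.
- The header of the first block below $p$ points to $p$. Every other header points to the header of the preceding block.

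The *record* of a block consists of its level and the labels of its parent, first node and last node. The header and all nodes of the block store the record, using polynomially many unary predicates.

A $\mathcal C^2$-sentence of polynomial length expresses the following properties.

1. There is exactly one $S$-root. It is a node, it is the only node satisfying Root, and it satisfies First and Last. No node points to it.
2. At most one node and at most one header point to any element. Some node points to every header. A node satisfies Leaf exactly when no header points to it.
3. A header is $E_1$-equivalent to the element it points to. Its recorded parent label is the label of that element if it is a node, and the recorded parent label of that element otherwise.
4. A non-root node stores the same record as the element it points to. If the recorded level is $j$, then this $S$-link has level exactly $j$ when it leads to a header, and level below $j$ when it leads to a node.
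5. A node pointing to a header has the recorded first label. A non-root node to which no node points has the recorded last label.
6. If a node $c'$ points to a node $c$, then $c'$ is not First and $c$ is not Last. The recorded first label of a header contains First exactly when the header points to a node. Its recorded last label contains Last exactly when no header points to it.
7. For every non-root node, $\alpha$ holds for the recorded parent label, the label of the node, and the recorded level. If a node $c'$ points to a node $c$, then $\beta(c,c')$ holds.
8. Suppose that a header with recorded level $j'$ points to one with recorded level $j$. Then $\beta$ holds for the last label of the latter, the first label of the former, and the level $\max(j,j')$. If $j=j'$, these two labels have different colours $\gamma_j$.
9. The colour $\gamma_j$ is constant on the nodes of each $(j-1)$-class, and $\chi$ holds when relativised to nodes.

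The encoded solution satisfies this sentence.

Conversely, take any nested forest that satisfies it. By items 1 and 2, a chain of headers hangs below each node $p$, and a non-empty chain of nodes hangs below each header. Let the children of $p$ be the concatenation of these chains of nodes. Since $S$ is acyclic and has one root, this defines an ordered tree on the nodes.

By items 3–6, the recorded labels and the four special predicates are correct. By items 3 and 4 and by (1), every child has the recorded level from its parent. Consider a sibling edge between chains with recorded levels $j$ and $j'$. Its level is $\max(j,j')$: this follows from (1) if $j\ne j'$, and from the colours in items 8 and 9 if $j=j'$. Hence items 7–9 make the tree a solution.

Lemma 14 and Theorem 2 now give the upper bound. ∎

## 7 Related Work

**Data words and data trees.** Over words with one equivalence relation, $\mathrm{FO}^2$ with both order and successor is decidable, and is as hard as reachability in Petri nets [2]. See [13] for recent work on extensions of that logic.

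With local navigation only, the upper bounds of [15] and [3] both improve to NExpTime by our results. Integer programming has been applied to data trees before, notably in [5]. Rearranging a model to satisfy equalities and inequalities between neighbouring data values is also central to [3, 15]. Lemmas 10 and 15 bring all such inequalities under one colouring, with a bound that does not depend on the level.

**Nested equivalences.** The decidability proof of [1] goes through shuffle expressions. The results of [9] cover $\mathrm{FO}^2$ with nested equivalence relations, optionally with a linear order but without its successor relation, and also cover nested total preorders. Without navigation, $\mathrm{FO}^2$ with nested equivalence relations has models of exponential size [9].

**Counting.** Finite satisfiability of $\mathcal C^2$ is NExpTime-complete [18]. It remains so with one equivalence relation, and becomes undecidable with two unrelated ones [19]. Thus the nesting condition in Theorem 2 cannot be dropped.

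Charatonik and Witkowski [4] proved NExpTime-completeness for $\mathcal C^2$ with two forests of bounded rank and no equivalence relation. Their result is incomparable with ours.

## 8 Concluding Remarks

**Connectivity.** A free binary relation $R$ is connected exactly when it has a spanning tree. The condition that $S$ has one root and is contained in $R\cup R^{-1}$ is expressible in $\mathcal C^2$. Hence finite satisfiability of $\mathcal C^2$ with nested equivalence relations and one connectivity axiom is NExpTime-complete.

**Spectra.** The rewirings of Section 4 preserve the domain and all 1-types. The sizes of models of $\varphi$ are therefore exactly the numbers of items in vectors of $V_L$. By Lemma 13, they form an ultimately periodic set.

**Limits.** Adding the linear order to words makes the logic undecidable [1]. All our results concern finite structures, and we leave infinite words open. We also leave open whether Theorem 4 extends to counting quantifiers together with free binary predicates.
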